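# A short proof that indestructible and maximal Blaschke products are stable under forward iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraus, Moucha and Roth proved that a nonconstant limit of forward iterates $b_n\circ\dots\circ b_1$ is an indestructible (respectively, maximal) Blaschke product if and only if every $b_n$ is one. We give a short proof of both statements. The tails of the composition converge to the identity, so Hurwitz's theorem reduces the passage to the limit for indestructible products to one chain of inequalities. We also prove all the composition and decomposition results that are needed.

## 1. Introduction

Let $\mathcal H$ be the set of holomorphic self-maps of the unit disk $\mathbb D$. For $a\in\mathbb D$ and a holomorphic map $f$ with values in $\mathbb D$, put
$$
T_a(z)=\frac{a-z}{1-\bar a z},\qquad \lambda_f=\frac{|f'|}{1-|f|^2}.
$$
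Note that $\lambda_{h\circ f}=(\lambda_h\circ f)\,|f'|$. Zeros and preimages are counted with multiplicity. We write $\varphi\preceq\psi$ if $\psi/\varphi$ is holomorphic, that is, if the zeros of $\varphi$ are among those of $\psi$.

A nonconstant $f\in\mathcal H$ is called

- **indestructible** if $T_a\circ f$ is a Blaschke product for every $a\in\mathbb D$;
- **maximal** if $\lambda_g\le\lambda_f$ for every $g\in\mathcal H$ with $f'\preceq g'$.

Maximal functions are Blaschke products, by a theorem of Kraus [7] that we reprove as Lemma 4. So these are the usual classes of indestructible and maximal Blaschke products. Throughout, $\mathcal M$ denotes either class.

**Theorem** (Kraus–Moucha–Roth [8, Theorems 1.1 and 1.2]). *Let $b_n\in\mathcal H$, and suppose that $B_n=b_n\circ\dots\circ b_1$ converges pointwise to a nonconstant $B\in\mathcal H$. Then $B\in\mathcal M$ if and only if $b_n\in\mathcal M$ for every $n$.*

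We also prove the case of two factors, which includes [8, Theorem 1.3].

**Proposition.** *For $f,h\in\mathcal H$, we have $h\circ f\in\mathcal M$ if and only if $f,h\in\mathcal M$.*

### Previous work

Kraus and Roth proved the Proposition for indestructible products in [9]. They proved it for maximal products in [10], except for the maximality of the factor $f$, which was settled in [8]. Ferreira [3] showed that nonconstant forward limits of inner functions fixing $0$ are inner, and that those of indestructible products fixing $0$ are Blaschke products. He asked whether the latter are indestructible.

To my knowledge, the only earlier proof of the Theorem is in [8]. For the indestructible class it verifies McLaughlin's two identities [11]. This uses:

- Ferreira's theorem on inner functions;
- the summability criterion of Benini, Evdoridou, Fagella, Rippon and Stallard [2];
- a quantitative covering argument showing that $B$ is onto;
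- two lemmas on limits of products of zeros and on orders of vanishing.

For the maximal class it quotes the existence and uniqueness of maximal functions for arbitrary critical sets, their extremality among negatively curved metrics, Kraus's theorem, and the results of [10].

### What is new

The contribution is the proof; the statements are known.

For the indestructible class, Lemma 1 and display (1) replace McLaughlin's criterion and everything in the list above. The idea is to compare the $a$-points of $B$ with the $a_n$-points of $B_n$, for a suitable sequence $a_n\to a$. The complete proof for this class is in Sections 3 and 4, and uses only textbook facts.

For the maximal class, the underlying ideas are known and are credited where they occur. The simplification is to derive every step from one comparison lemma and one Laplacian identity. We do not invoke the existence or uniqueness theorem for infinite critical sets, Perron's method, or Liouville's representation theorem. The only input beyond textbook facts is the existence of a *finite* Blaschke product with prescribed critical points.

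## 2. Classical tools

Let $\varphi\not\equiv0$ be holomorphic on $\mathbb D$ with $|\varphi|\le1$. It is a Blaschke product precisely when $|\varphi|=\prod_{\varphi(\zeta)=0}|T_\zeta|$. Unimodular constants count as empty products. We use two standard facts [4, Ch. II, §2].

**(B1)** We have $\varphi=PS$, where $P$ is a Blaschke product and $S$ is holomorphic with $0<|S|\le1$.

**(B2)** The function $\varphi$ is a Blaschke product if and only if $u\equiv0$ is the only continuous subharmonic function with $0\le u\le-\log|\varphi|$.

This form of (B2) follows from the usual one. For a Blaschke product, the means of $-\log|\varphi|$ over $|z|=r$ tend to $0$ as $r\to1$, while those of $u$ are nondecreasing. For the converse, take $u=-\log|S|$.

The next fact is used only in Section 5.

**(H)** (Heins [5, §29]; see also [12].) Every finite multiset in $\mathbb D$ is the multiset of critical points in $\mathbb D$ of a nonconstant finite Blaschke product.

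## 3. Passing to the limit

Let $B_n\to B$ be as in the Theorem. The convergence is locally uniform by Montel's theorem.

**Lemma 1.** *There are $H_n\in\mathcal H$ such that $B=H_n\circ B_n$ and $H_n\to\mathrm{id}$ locally uniformly.*

*Proof.* By Montel's theorem, let $H_n$ be a subsequential limit of $b_m\circ\dots\circ b_{n+1}$ as $m\to\infty$. Then $B=H_n\circ B_n$. Hence $H_n$ is nonconstant and belongs to $\mathcal H$.

Any subsequential limit $H$ of $(H_n)$ satisfies $B=H\circ B$. Thus $H$ is the identity on the open set $B(\mathbb D)$, and so on $\mathbb D$. By normality, $H_n\to\mathrm{id}$. ∎

**Lemma 2.** *If $B_n\in\mathcal M$ for every $n$, then $B\in\mathcal M$.*

*Proof. Indestructible case.* Fix $a\in\mathbb D$, and let $P$ be the Blaschke product formed from the zeros of $T_a\circ B$. By Lemma 1 and Hurwitz's theorem, for large $n$ there are points $a_n\to a$ with $H_n(a_n)=a$.

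Then $T_{a_n}\preceq T_a\circ H_n$, and composing with $B_n$ gives $T_{a_n}\circ B_n\preceq T_a\circ B$. So the Blaschke product $T_{a_n}\circ B_n$ is a subproduct of $P$, up to a unimodular constant. Together with (B1), this gives
$$
|T_a\circ B|\ \le\ |P|\ \le\ |T_{a_n}\circ B_n|\ \longrightarrow\ |T_a\circ B|. \tag{1}
$$
Therefore $|T_a\circ B|=|P|$, and $T_a\circ B$ is a Blaschke product.

*Maximal case.* Let $g\in\mathcal H$ with $B'\preceq g'$. The chain rule gives $B_n'\preceq B'$, so $\lambda_g\le\lambda_{B_n}\to\lambda_B$. ∎

The factorization in Lemma 1 appears in [2, 3, 8]. When all maps fix $0$, the case $a=a_n=0$ of (1) is Ferreira's argument with nested zero sets. The maximal case is the argument of [8] with its auxiliary maximal function removed.

**Proof of the Theorem, given the Proposition.** If every $b_n\in\mathcal M$, then every $B_n\in\mathcal M$ by the Proposition, and $B\in\mathcal M$ by Lemma 2.

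Conversely, let $B\in\mathcal M$. Write $B=H_n\circ b_n\circ B_{n-1}$, where $B_0=\mathrm{id}$. Two applications of the Proposition give $b_n\in\mathcal M$. ∎

It remains to prove the Proposition. Put $A=h\circ f$. Either side of the equivalence forces $f$ and $h$ to be nonconstant, so we assume this from now on.

## 4. The Proposition for indestructible products

Suppose $f$ and $h$ are indestructible. For each $a\in\mathbb D$,
$$
|T_a\circ A|=\prod_{h(w)=a}|T_w\circ f|
=\prod_{h(w)=a}\ \prod_{f(\zeta)=w}|T_\zeta|
=\prod_{A(\zeta)=a}|T_\zeta| .
$$
The last step holds because multiplicities multiply under composition, and factors in $[0,1]$ may be rearranged. So $A$ is indestructible.

For the converse we argue as in [9]. Let $A$ be indestructible and fix $a\in\mathbb D$. The Schwarz–Pick lemma gives $|T_{h(a)}\circ A|\le|T_a\circ f|$, so $T_a\circ f$ is a Blaschke product by (B2).

Next write $T_a\circ h=PS$ as in (B1). The harmonic function $-\log|S\circ f|$ lies between $0$ and $-\log|T_a\circ A|$, so it vanishes by (B2). By the maximum principle, $S$ is a unimodular constant. Hence $T_a\circ h$ is also a Blaschke product. ∎

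This completes the proof of the Theorem for indestructible products.

## 5. The Proposition for maximal products

### Test functions

Let $f$ map an open set $\Omega$ holomorphically into $\mathbb D$, and suppose $f$ is nowhere locally constant. Call a continuous $q:\Omega\to[0,\infty)$ a **test function for $f$** if, on the set $\{q>1\}$, it is $C^2$ and satisfies
$$
\Delta\log q\ \ge\ 4\lambda_f^2\,(q^2-1). \tag{2}
$$
Then $\log^+q$ is subharmonic. Indeed, its Laplacian is nonnegative where it is positive, and the sub-mean inequality is trivial where it vanishes.

Our examples all come from the identity $\Delta\log(1-|f|^2)=-4\lambda_f^2$. Let $g,P$ be holomorphic on $\Omega$ with $|g|<1$, $|P|\le1$ and $f'\preceq Pg'$. Set
$$
q=|P|\,\frac{\lambda_g}{\lambda_f}=\Big|\frac{Pg'}{f'}\Big|\,\frac{1-|f|^2}{1-|g|^2}. \tag{3}
$$
The last expression defines $q$ continuously on all of $\Omega$. Wherever $q>0$, it is smooth and
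$$
\Delta\log q=4\lambda_g^2-4\lambda_f^2\ \ge\ 4\lambda_f^2(q^2-1). \tag{4}
$$
So (3) is a test function for $f$.

For nonconstant $f\in\mathcal H$, let $\mathcal P_f$ be the set of nonconstant finite Blaschke products $p$ with $p'\preceq f'$. The following comparison lemma is a form of Heins's extension [5] of Ahlfors's lemma [1].

**Lemma 3.** *Let $f\in\mathcal H$ be nonconstant, and let $q$ be a test function for $f$ on $\mathbb D$.*

*(i) We have $q\lambda_f\le\lambda_p$ for every $p\in\mathcal P_f$.*

*(ii) If $f$ is maximal, then $\lambda_f=\inf_{p\in\mathcal P_f}\lambda_p$ and $q\le1$.*

*Proof.* (i) For $0<r<1$, the set $\Omega=\{|p|<r\}$ has compact closure in $\mathbb D$. On $\Omega$, the function
$$
\rho=\frac{\lambda_f}{\lambda_{p/r}}=\Big|\frac{f'}{p'}\Big|\,\frac{r^2-|p|^2}{r(1-|f|^2)}
$$
is a test function for $p/r$, and it tends to $0$ at $\partial\Omega$. The maximum principle for $\log^+\rho$ gives $\rho\le1$.

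Hence $q>1$ wherever $q\rho>1$. At such points, (2) for $q$ and (4) for $\rho$ give
$$
\Delta\log(q\rho)\ \ge\ 4\lambda_f^2q^2-4\lambda_{p/r}^2=4\lambda_{p/r}^2(q^2\rho^2-1).
$$
So $q\rho$ is also a test function for $p/r$ that tends to $0$ at $\partial\Omega$. As before, $q\rho\le1$. Now let $r\to1$.

(ii) By (H), choose $p_n\in\mathcal P_f$ whose critical points are the first $n$ critical points of $f$, or all of them if there are fewer than $n$. After composing with an automorphism, we may assume $p_n(0)=0$.

A subsequence converges locally uniformly to some $g\in\mathcal H$, and $f'\preceq g'$. Along this subsequence, $\lambda_{p_n}\to\lambda_g\le\lambda_f$. Thus $\inf_p\lambda_p\le\lambda_f$. The reverse inequality is (i) for the test function $1$.

Now (i) gives $q\lambda_f\le\lambda_f$. Since the zeros of $\lambda_f$ are isolated, $q\le1$ by continuity. ∎

Next we prove Kraus's theorem. As in [7], we test maximality against a singular metric damped by a Blaschke product. The metric $\lambda_{\sqrt f}$ suffices.

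**Lemma 4.** *Every maximal function $f$ is indestructible. In particular, $f(\mathbb D)=\mathbb D$.*

*Proof.* Write $f=PS$ as in (B1). The function $q=\frac12(1+|f|)\sqrt{|P/S|}$ is continuous and vanishes at the zeros of $f$. Near any other point, choose a branch of $\sqrt f$. Then
$$
q=|P|\,\frac{\lambda_{\sqrt f}}{\lambda_f}=|P|\cosh\big(\tfrac12\log|f|\big),
$$
which has the form (3). So $q$ is a test function for $f$, and $q\le1$ by Lemma 3(ii). Since $|f|\le|S|\le1$, it follows that
$$
0\ \le\ \log\cosh\big(\tfrac12\log|S|\big)\ \le\ -\log|P|.
$$
The middle term is a convex function of a harmonic function, so it is subharmonic. By (B2) it vanishes. Thus $|S|\equiv1$, and $f$ is a Blaschke product.

Each $T_a\circ f$ is also maximal, because it has the same critical points as $f$ and $\lambda_{T_a\circ f}=\lambda_f$. So it is a nonconstant Blaschke product. In particular it has a zero, which means that $a\in f(\mathbb D)$. ∎

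### Decomposition

Suppose $A=h\circ f$ is maximal.

Let $g\in\mathcal H$ with $f'\preceq g'$. Then $q=\lambda_g/\lambda_f$ is a test function for $f$. The Schwarz–Pick lemma gives $\lambda_A\le\lambda_f$, so (2) shows that $q$ is also a test function for $A$. By Lemma 3(ii), $q\le1$. Hence $f$ is maximal. (The product $q\lambda_A$ corresponds to the auxiliary metric of [8]. The curvature calculation made there reduces to the monotonicity of (2) in $\lambda_f$.)

Now let $g\in\mathcal H$ with $h'\preceq g'$. Then $A'\preceq(g\circ f)'$, so $\lambda_{g\circ f}\le\lambda_{h\circ f}$. Cancelling $|f'|$ and using continuity gives $\lambda_g\le\lambda_h$ on $f(\mathbb D)$. This set is $\mathbb D$ by Lemma 4, so $h$ is maximal.

### Composition

Suppose $f$ and $h$ are maximal. We show that $A$ is maximal, a result first obtained in [10]. Let $g\in\mathcal H$ with $A'\preceq g'$. Since $f'\preceq A'$, we have $\lambda_g\le\lambda_f$.

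Fix $p\in\mathcal P_h$, and let $P$ be the finite Blaschke product formed from the zeros of $p'$ in $\mathbb D$. By (3), $|P|\lambda_{\mathrm{id}}/\lambda_p$ is a test function for $p$. Since $p\in\mathcal P_p$, Lemma 3(i) gives the known inequality $|P|\lambda_{\mathrm{id}}\le\lambda_p$ (compare [6]). Composing with $f$ and multiplying by $|f'|$, we obtain
$$
|P\circ f|\,\lambda_g\ \le\ |P\circ f|\,\lambda_f\ \le\ \lambda_{p\circ f}. \tag{5}
$$

Since $(p\circ f)'\preceq A'\preceq g'$, the quotient $q=\lambda_g/\lambda_{p\circ f}$ is a test function for $p\circ f$. Thus $\log^+q$ is subharmonic, and (5) gives
$$
0\le\log^+q\le-\log|P\circ f|.
$$
Up to a unimodular constant, $P\circ f$ is a finite product of functions $T_c\circ f$. So it is a Blaschke product by Lemma 4. Now (B2) gives $q\le1$, that is,
$$
\lambda_g\le(\lambda_p\circ f)\,|f'|.
$$
Take the infimum over $p\in\mathcal P_h$. By Lemma 3(ii), $\lambda_g\le(\lambda_h\circ f)|f'|=\lambda_A$. Hence $A$ is maximal. ∎

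This proves the Proposition, and with it the Theorem, for both classes.

## References

1. L. V. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. 43 (1938).
2. A. M. Benini, V. Evdoridou, N. Fagella, P. J. Rippon and G. M. Stallard, *Classifying simply connected wandering domains*, Math. Ann. 383 (2022).
3. G. R. Ferreira, *A note on forward iteration of inner functions*, Bull. Lond. Math. Soc. 55 (2023); arXiv:2206.00374.
4. J. B. Garnett, *Bounded Analytic Functions*, revised first edition, Springer, 2007.
5. M. Heins, *On a class of conformal metrics*, Nagoya Math. J. 21 (1962).
6. O. Ivrii, *Prescribing inner parts of derivatives of inner functions*, J. Anal. Math. 139 (2019); arXiv:1702.00090.
7. D. Kraus, *Critical sets of bounded analytic functions, zero sets of Bergman spaces and nonpositive curvature*, Proc. Lond. Math. Soc. 106 (2013); arXiv:1110.0275.
8. D. Kraus, A. Moucha and O. Roth, *Stability of Blaschke products under forward iteration*, arXiv:2604.25320 (2026).
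9. D. Kraus and O. Roth, *Composition and decomposition of indestructible Blaschke products*, Comput. Methods Funct. Theory 13 (2013); arXiv:1304.5787.
10. D. Kraus and O. Roth, *Maximal Blaschke products*, Adv. Math. 241 (2013); arXiv:1303.6769.
11. R. McLaughlin, *Exceptional sets for inner functions*, J. London Math. Soc. (2) 4 (1972).
12. S. Zakeri, *On critical points of proper holomorphic maps on the unit disk*, Bull. London Math. Soc. 30 (1998).
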